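\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vA}{\vec{A}}
\newcommand{\grad}{\vec{\nabla}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-classical ground states: a short proof]{Quasi-Classical Ground
States in Non-Relativistic QED: A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

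\begin{abstract}
We study the Maxwell--Schr\"odinger energy of a spin-$\frac12$ electron in an
external potential. Breteaux, Faupin and Payet showed that it has a minimizer,
with or without ultraviolet cutoff, under a binding condition and a smallness
condition on the critical part of the coupling. We give a short, self-contained
proof of their theorem. One compact operator and the expansion of one
non-negative quadratic form take the place of the H\"older and Young
inequalities in Lorentz spaces, the IMS localization and the term-by-term
passage to the limit. The proof also gives an explicit constant in the smallness
condition, and the relative compactness of minimizing sequences in the energy
space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns one non-relativistic electron, with spin, which moves in an
external potential $V$ and interacts with the electromagnetic field. In the
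standard model of non-relativistic QED, one may restrict the energy to products
of an electronic wave function $u$ and a coherent state of photons. Such
restrictions describe the quasi-classical regime, see \cite{CFO}. As shown in
\cite{BFP2}, once a constant is subtracted, the problem becomes that of
minimizing the Maxwell--Schr\"odinger (or Maxwell--Pauli) energy
\begin{equation}\label{eq:energy}
\E_V(u,\vA)=\big\|\vec\sigma\cdot(-i\grad-g\vA_\chi)u\big\|_{L^2}^2
+\langle u,Vu\rangle+\kappa\|\vA\|_{\dot H^1}^2,
\qquad \kappa:=\frac1{32\pi^3}.
\end{equation}
In this formula $\vec\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices,
$g$ is real, and $\vA_\chi=\chi(-i\grad)\vA$ is the vector potential smeared by
a coupling function $\chi$. The choice $\chi=1$ means that there is no cutoff.

For $\chi=1$ and a Coulomb potential, Fr\"ohlich, Lieb and Loss \cite{FLL}, using
the zero modes of Loss and Yau \cite{LY}, proved that \eqref{eq:energy} is bounded
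below for small nuclear charge and unbounded below for large charge. Minimizers
have been constructed in related Coulomb models with a self-generated magnetic
field, by Gontier and Lahbabi \cite{GL} in reduced Hartree--Fock theory, and by
Arraji, Benjelloun and Lahbabi \cite{ABL} for one electron in two dimensions.

The existence theorem for general $V$ and $\chi$ is due to Breteaux, Faupin and
Payet \cite[Theorem~1.3]{BFP2}. (Numbering and comparisons refer to the arXiv
version of \cite{BFP2}.) Their proof is the only one we know in this generality.
It controls the interaction by two lemmas based on the H\"older and Young
inequalities in Lorentz spaces, and obtains coercivity by a case analysis. A
magnetic IMS formula then gives strong $L^2$ convergence of a minimizing
sequence. Finally the energy is expanded into five terms whose limits are studied
separately, one of them with a lemma from \cite{BFP1}.

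We prove the same theorem more simply. The only estimate we need on the
interaction comes from cutting one function at a given height. We do not localize
the energy in space, and we do not expand the Pauli kinetic energy in powers
of~$\vA$. One identity shows both that no mass is lost and that the weak limit is
a minimizer.

\medskip

\noindent\emph{Notations.}
All function spaces are over $\R^3$. We write $\FF$ for the unitary Fourier
transform, $\rightharpoonup$ for weak convergence, $\langle\cdot,\cdot\rangle$ for
the $L^2$ scalar product, and $\langle v,Uw\rangle=\int U\,\bar v\cdot w$ for a
potential $U$. We put
\[
\|m\|_{L^{3,\infty}}:=\sup_{t>0}\,t\,\big|\{|m|>t\}\big|^{1/3},
\qquad
\|\vA\|_{\dot H^1}:=\big\||k|\FF\vA\big\|_{L^2}.
\]
The Hilbert space $\dot H^1$ consists of the tempered distributions with
$\FF\vA\in L^1_{\mathrm{loc}}$ for which the last norm is finite. Besides
elementary Hilbert space theory, we use three textbook results
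\cite[Theorems~5.7, 8.3 and~8.6]{LL}. Two are the Hausdorff--Young and Sobolev
inequalities, with non-optimal constants,
\begin{equation}\label{eq:textbook}
\|\FF^{-1}h\|_{L^3}\le(2\pi)^{-1/2}\|h\|_{L^{3/2}},
\qquad
\|v\|_{L^6}\le\tfrac12\|\grad v\|_{L^2}\quad(v\in H^1).
\end{equation}
The third is Rellich's theorem: if $r_j\rightharpoonup0$ in $H^1$, then $r_j\to0$
in $L^2(B)$ for every ball $B$.

\subsection{The electronic Hamiltonian}

The assumption on the potential in $-\Delta+V$ allows for Coulomb singularities
as well as for growth at infinity. Let $V_\pm:=\max(\pm V,0)$.

\begin{assumption}[Conditions on $V$]\label{hyp:V}
For some $a\ge0$ and $b\in\R$, the form inequality $V_-\le a\sqrt{-\Delta}+b$
holds on $H^{1/2}$. In addition, $V=V_1+V_2$, where
\begin{enumerate}[label=(\roman*)]
\item $V_1\in L^1_{\mathrm{loc}}$ is non-negative,
\item $V_2\in L^{3/2}_{\mathrm{loc}}$ is real and tends to $0$ at infinity.
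\end{enumerate}
\end{assumption}

The electronic energy space is the Hilbert space
\[
\QQ_V:=\big\{u\in H^1(\R^3;\CC^2)\mid\langle u,V_+u\rangle<\infty\big\},
\qquad
\|u\|_{\QQ_V}^2:=\|u\|_{H^1}^2+\langle u,V_+u\rangle,
\]
which contains $C_c^\infty$. We denote by $\UU$ the set of $u\in\QQ_V$ with
$\|u\|_{L^2}=1$. Neither set changes when $V$ is replaced by $V_1$, see
Section~\ref{sec:electronic}.

\subsection{The Maxwell--Schr\"odinger energy functional}

Vector potentials range over the real Hilbert space
\[
\cA:=\big\{\vA\in\dot H^1(\R^3;\R^3)\mid\grad\cdot\vA=0\big\}.
\]

\begin{assumption}[Conditions on $\chi$]\label{hyp:chi}
The function $\chi$ is real and even, and $\chi=\chi_1+\chi_2$ with
$\chi_1/|k|\in L^2$ and $\chi_2/|k|\in L^{3,\infty}$.
\end{assumption}

For $\vA\in\cA$ we set
\[
\vA_\chi:=\FF^{-1}(\chi\FF\vA),
\qquad
D_{\vA}:=\vec\sigma\cdot(-i\grad-g\vA_\chi).
\]
The field $\vA_\chi$ is written $\hat\chi*\vA$ in \cite{BFP2}. It is real, because
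$\chi$ is real and even. Since $(\vec\sigma\cdot\vec w)^2=|\vec w|^2$ for
$\vec w\in\R^3$, every $v\in H^1(\R^3;\CC^2)$ satisfies
\begin{equation}\label{eq:pauli}
|(\vec\sigma\cdot\vA_\chi)v|=|\vA_\chi|\,|v|,
\qquad
\|\vec\sigma\cdot\grad v\|_{L^2}=\|\grad v\|_{L^2}.
\end{equation}
We call a constant $C>0$ \emph{admissible} if, for all such $v$ and all
$\vA\in\cA$,
\begin{equation}\label{eq:C}
\big\||\vA_\chi|\,v\big\|_{L^2}\le C\|\vA\|_{\dot H^1}
\Big(\Big\|\frac{\chi_1}{|k|}\Big\|_{L^2}\|v\|_{L^2}
+\Big\|\frac{\chi_2}{|k|}\Big\|_{L^{3,\infty}}
\|v\|_{L^2}^{1/2}\|\grad v\|_{L^2}^{1/2}\Big).
\end{equation}
Lemma~\ref{lem:interaction} shows that $C=1/\pi$ is always admissible. In
particular $D_{\vA}$ is a symmetric operator with domain $H^1$, and it is bounded
from $H^1$ to $L^2$ uniformly for $\vA$ in bounded subsets of $\cA$. The two
ground state energies to be compared are
\[
E_V:=\inf_{\UU\times\cA}\E_V,
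\qquad
E_{V_1}:=\inf_{\UU\times\cA}\E_{V_1}.
\]

\subsection{Main result}

\begin{theorem}[Existence of a ground state, {\cite[Theorem 1.3]{BFP2}}]
\label{thm:main}
Assume Hypotheses~\ref{hyp:V} and~\ref{hyp:chi}, and the binding condition
$E_{V_1}>E_V$. If
\begin{equation}\label{eq:small}
32\pi^3aC^2g^2\Big\|\frac{\chi_2}{|k|}\Big\|_{L^{3,\infty}}^2<1
\end{equation}
for an admissible constant $C$, for instance $C=1/\pi$, then $\E_V$ attains its
infimum on $\UU\times\cA$.
\end{theorem}

\begin{remark}
The constant $C$ in \cite{BFP2} is one for which \eqref{eq:C} holds with
$\|v\|_{L^2}^{1/2}\|\grad v\|_{L^2}^{1/2}$ replaced by the smaller quantity
$\|v\|_{\dot H^{1/2}}=\|(-\Delta)^{1/4}v\|_{L^2}$. Every such constant is
admissible, so Theorem~\ref{thm:main} covers the whole range of couplings of
\cite{BFP2}. As there, the size of $\chi_1$ is unrestricted. The additional
assumption $V(-x)=V(x)$ of \cite{BFP2} is not needed.
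\end{remark}

\begin{remark}
The proof shows that every minimizing sequence has a subsequence converging in
norm in $\QQ_V\times\dot H^1$, see Remark~\ref{rk:strong}.
\end{remark}

The proof goes as follows. For fixed $\vA$, the function $\E_V(\cdot,\vA)-E_V$ is
the restriction to $\UU$ of a non-negative quadratic form $q_{\vA}$. Given a
weakly convergent minimizing sequence $(u_j,\vA_j)$, we write $u_j=u+r_j$, with
$u$ the weak limit, and we leave $\vA_j$ whole. For a \emph{fixed} spinor $v$,
the map $\vA\mapsto(\vec\sigma\cdot\vA_\chi)v$ is compact, even without
ultraviolet cutoff. Hence the cross term in $q_{\vA_j}(u+r_j)$ tends to zero, and
by positivity so do $q_{\vA_j}(r_j)$ and $q_{\vA_j}(u)$. The first of these two
limits, with the binding condition, shows that $u$ is normalized. The second
shows that we have found a minimizer.

The ingredients are classical. Splitting at the weak limit is the method of
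Brezis and Lieb \cite{BL}, in its easy Hilbert space form, and the use of a strict
binding inequality to exclude loss of mass is familiar from Lions \cite{Lions}.
The model without magnetic field is \cite[Theorems~11.4 and~11.5]{LL}. In
Lemma~\ref{lem:interaction} we combine standard bounds on operators
$f(x)h(-i\grad)$, see \cite[Chapter~4]{Simon}, with the truncation used in
Marcinkiewicz interpolation. Two ideas are taken from \cite{BFP2}. One is to
derive coercivity from an inequality like \eqref{eq:C} by absorption. The other
is to share the field energy between two pieces of $u_j$ in proportion to their
masses, which is done there for the pieces of an IMS partition. No result of
\cite{BFP1,BFP2} is used in the proof.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains two compactness lemmas, one for $V_2$ and one
for the interaction. Section~\ref{sec:proof} establishes coercivity and then
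Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates on the electronic part}\label{sec:electronic}

The first lemma is well known, compare \cite[Theorem~11.4]{LL}.

\begin{lemma}\label{lem:V2}
Under Hypothesis~\ref{hyp:V}, the form $\langle v,|V_2|v\rangle$ is bounded on
$H^1$, and $\langle r_j,|V_2|r_j\rangle\to0$ whenever $r_j\rightharpoonup0$ in
$H^1$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose a ball $B$ outside which $|V_2|\le\varepsilon$, and
then $n>0$ with $\|(|V_2|-n)_+\|_{L^{3/2}(B)}\le\varepsilon$. By H\"older's
inequality,
\[
\langle v,|V_2|v\rangle\le n\|v\|_{L^2(B)}^2
+\varepsilon\|v\|_{L^6}^2+\varepsilon\|v\|_{L^2}^2 .
\]
Both claims follow from Sobolev's inequality and Rellich's theorem.
\end{proof}

As $V_1\ge0$, we have $V_-\le|V_2|$ and $|V_+-V_1|\le|V_2|$. Therefore
$\QQ_{V_1}=\QQ_V$ with equivalent norms, and $V$, $V_1$, $V_2$ all define bounded
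forms on this space.

\subsection{Estimates on the interaction}

\begin{lemma}[Boundedness and compactness]\label{lem:interaction}
Under Hypothesis~\ref{hyp:chi}, $\vA_\chi$ is a well-defined element of
$L^\infty+L^3$ for every $\vA\in\cA$, and \eqref{eq:C} holds with $C=1/\pi$.
Moreover, if $\vA_j\rightharpoonup\vA$ in $\cA$, then
\begin{equation}\label{eq:strong}
\|D_{\vA_j}v-D_{\vA}v\|_{L^2}\to0
\qquad\text{for every }v\in H^1(\R^3;\CC^2).
\end{equation}
\end{lemma}

\begin{proof}
Fix $v$. For $m\in L^2+L^6$, consider the operator
$T_mf:=|v|\,\FF^{-1}(mf)$ on $L^2(\R^3;\CC)$. If $m\in L^2$, its kernel
$(2\pi)^{-3/2}|v(x)|e^{ik\cdot x}m(k)$ is square integrable. So $T_m$ is
Hilbert--Schmidt, hence compact, and
\begin{equation}\label{eq:T2}
\|T_m\|\le(2\pi)^{-3/2}\|v\|_{L^2}\|m\|_{L^2}.
\end{equation}
If $m\in L^6$, H\"older's inequality gives
$\|T_mf\|_{L^2}\le\|v\|_{L^6}\|\FF^{-1}(mf)\|_{L^3}$ and
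$\|mf\|_{L^{3/2}}\le\|m\|_{L^6}\|f\|_{L^2}$, so that by \eqref{eq:textbook}
\begin{equation}\label{eq:T6}
\|T_m\|\le\tfrac12(2\pi)^{-1/2}\|\grad v\|_{L^2}\|m\|_{L^6}.
\end{equation}

From now on let $m_i:=\chi_i/|k|$, $m:=m_1+m_2$ and
$M:=\|m_2\|_{L^{3,\infty}}$. For $s>0$, cut $m_2$ into
$m^>:=m_2\mathbf 1_{\{|m_2|>s\}}$ and $m^<:=m_2-m^>$. Since
$|\{|m_2|>t\}|\le M^3t^{-3}$, the layer cake formula gives
\[
\|m^>\|_{L^2}^2\le\int_0^\infty\frac{2tM^3}{\max(t,s)^3}\diff t=\frac{3M^3}{s},
\qquad
\|m^<\|_{L^6}^6\le\int_0^s\frac{6t^5M^3}{t^3}\diff t=2M^3s^3 .
\]
Thus $m\in L^2+L^6$. By \eqref{eq:T6}, $T_m$ is the norm limit, as $s\to0$, of
the compact operators $T_{m_1+m^>}$, so $T_m$ is compact. Optimizing in $s$
instead, we get from \eqref{eq:T2} and \eqref{eq:T6}
\begin{align*}
\|T_{m_2}\|
&\le\inf_{s>0}\Big(\frac{3^{1/2}M^{3/2}}{(2\pi)^{3/2}s^{1/2}}\|v\|_{L^2}
+\frac{2^{1/6}M^{1/2}s^{1/2}}{2(2\pi)^{1/2}}\|\grad v\|_{L^2}\Big)\\
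&=\Big(\frac{27}{32}\Big)^{1/12}\,\frac M\pi\,
\|v\|_{L^2}^{1/2}\|\grad v\|_{L^2}^{1/2}.
\end{align*}

Finally, for $\vA\in\cA$ put $f_l:=|k|\FF A_l$, $l=1,2,3$. The components of
$\vA_\chi$ are the functions $\FF^{-1}(mf_l)\in L^\infty+L^3$, and
\[
\big\||\vA_\chi|\,v\big\|_{L^2}^2=\sum_l\|T_mf_l\|_{L^2}^2,
\qquad
\|\vA\|_{\dot H^1}^2=\sum_l\|f_l\|_{L^2}^2 .
\]
The bound on $T_{m_2}$, together with \eqref{eq:T2} for $m_1$, now gives
\eqref{eq:C} with $C=1/\pi$. For $\vA_j-\vA$ in place of $\vA$, the functions
$f_l$ tend weakly to $0$ in $L^2$, so the compactness of $T_m$ and
\eqref{eq:pauli} give \eqref{eq:strong}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The smallness condition is used only in Section~\ref{sec:coercivity}, and the
binding condition only in Section~\ref{sec:existence}.

\subsection{Coercivity}\label{sec:coercivity}

\begin{lemma}[Coercivity]\label{lem:coercive}
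Assume Hypotheses~\ref{hyp:V} and~\ref{hyp:chi}, and \eqref{eq:small} for an
admissible $C$. Then $E_V$ is finite, and every subset of $\UU\times\cA$ on which
$\E_V$ is bounded above is bounded in $\QQ_V\times\dot H^1$.
\end{lemma}

\begin{proof}
Put $c_1:=C|g|\,\|\chi_1/|k|\|_{L^2}$ and
$c_2:=C|g|\,\|\chi_2/|k|\|_{L^{3,\infty}}$, so that \eqref{eq:small} reads
$ac_2^2<\kappa$. For $(u,\vA)\in\UU\times\cA$ let
$t:=\|\grad u\|_{L^2}$, $K:=\|D_{\vA}u\|_{L^2}$ and
$\alpha:=\|\vA\|_{\dot H^1}$. By \eqref{eq:pauli} and \eqref{eq:C},
\[
t\le K+c_1\alpha+c_2\alpha\sqrt t
\le K+c_1\alpha+\tfrac12c_2^2\alpha^2+\tfrac12t,
\]
and hence
\begin{equation}\label{eq:t}
t\le2K+2c_1\alpha+c_2^2\alpha^2 .
\end{equation}
Hypothesis~\ref{hyp:V} and the Cauchy--Schwarz inequality give
$\langle u,V_-u\rangle\le at+b$. Therefore
\[
\E_V(u,\vA)\ge\langle u,V_+u\rangle+\big(K^2-2aK\big)
+\big((\kappa-ac_2^2)\alpha^2-2ac_1\alpha\big)-b .
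\]
Both quadratic polynomials have a positive leading coefficient. So $\E_V$ is
bounded below, and an upper bound on $\E_V$ bounds $\langle u,V_+u\rangle$, $K$
and $\alpha$. It then bounds $t$, by \eqref{eq:t}.
\end{proof}

\subsection{Existence of a minimizer}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\vA\in\cA$, define a Hermitian form on $\QQ_V$ by
\begin{equation}\label{eq:q}
q_{\vA}(v,w):=\langle D_{\vA}v,D_{\vA}w\rangle+\langle v,Vw\rangle
+\big(\kappa\|\vA\|_{\dot H^1}^2-E_V\big)\langle v,w\rangle,
\end{equation}
and write $q_{\vA}(v):=q_{\vA}(v,v)$. For $v\in\UU$,
\[
q_{\vA}(v)=\E_V(v,\vA)-E_V=\E_{V_1}(v,\vA)-E_V+\langle v,V_2v\rangle .
\]
By the definitions of $E_V$ and $E_{V_1}$ and by homogeneity, every $v\in\QQ_V$
thus satisfies
\begin{equation}\label{eq:lower}
q_{\vA}(v)\ge0
\qquad\text{and}\qquad
q_{\vA}(v)\ge(E_{V_1}-E_V)\|v\|_{L^2}^2+\langle v,V_2v\rangle .
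\end{equation}

Let $(u_j,\vA_j)\in\UU\times\cA$ be a minimizing sequence, that is,
$q_{\vA_j}(u_j)\to0$. It is bounded by Lemma~\ref{lem:coercive}. After extracting
a subsequence, $u_j\rightharpoonup u$ in $\QQ_V$ and $\vA_j\rightharpoonup\vA$ in
$\cA$. Set $r_j:=u_j-u$.

The sequence $D_{\vA_j}r_j$ is bounded in $L^2$ by \eqref{eq:C}. It tends weakly
to $0$, since \eqref{eq:strong} gives
\[
\langle v,D_{\vA_j}r_j\rangle=\langle D_{\vA_j}v,r_j\rangle\to0
\]
for all $v$ in the dense subspace $H^1$. As $D_{\vA_j}u$ converges in norm, again
by \eqref{eq:strong}, we get $\langle D_{\vA_j}u,D_{\vA_j}r_j\rangle\to0$. The
other two terms of $q_{\vA_j}(u,r_j)$ tend to $0$ because $r_j\rightharpoonup0$ in
$\QQ_V$ and $(\vA_j)$ is bounded. Consequently
\begin{equation}\label{eq:split}
q_{\vA_j}(u)+q_{\vA_j}(r_j)
=q_{\vA_j}(u_j)-2\operatorname{Re}q_{\vA_j}(u,r_j)\longrightarrow0 .
\end{equation}
The two terms on the left are non-negative, so each tends to $0$.

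From $q_{\vA_j}(r_j)\to0$, \eqref{eq:lower} and Lemma~\ref{lem:V2} we obtain
\[
(E_{V_1}-E_V)\|r_j\|_{L^2}^2\le q_{\vA_j}(r_j)-\langle r_j,V_2r_j\rangle
\longrightarrow0 .
\]
Since $E_{V_1}>E_V$, it follows that $r_j\to0$ in $L^2$, and so $u\in\UU$. The
limit $q_{\vA_j}(u)\to0$ then says that $\E_V(u,\vA_j)\to E_V$. By
\eqref{eq:strong} and the weak lower semicontinuity of the $\dot H^1$ norm,
\begin{equation}\label{eq:end}
\E_V(u,\vA)\le\lim_{j\to\infty}\E_V(u,\vA_j)=E_V .
\end{equation}
Hence $(u,\vA)$ is a minimizer.
\end{proof}

\begin{remark}\label{rk:strong}
The subsequence above converges in norm. Indeed, equality holds in
\eqref{eq:end}, so $\|\vA_j\|_{\dot H^1}\to\|\vA\|_{\dot H^1}$ by
\eqref{eq:strong}, and $\vA_j\to\vA$ in $\dot H^1$. Next, $q_{\vA_j}(r_j)$,
$\|r_j\|_{L^2}$ and $\langle r_j,V_2r_j\rangle$ all tend to $0$, so \eqref{eq:q}
gives $\|D_{\vA_j}r_j\|_{L^2}^2+\langle r_j,V_1r_j\rangle\to0$. The right-hand side
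of \eqref{eq:C}, evaluated at $(r_j,\vA_j)$, also tends to $0$. By
\eqref{eq:pauli} we conclude that $\|\grad r_j\|_{L^2}\to0$, and so $r_j\to0$ in
$\QQ_{V_1}=\QQ_V$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABL}
A.~Arraji, S.~Benjelloun and S.~Lahbabi,
\emph{Stability of the one electron atom Schr\"odinger model with magnetic field
in two dimensions}, arXiv:2310.12791.

\bibitem{BFP1}
S.~Breteaux, J.~Faupin and J.~Payet,
\emph{Quasi-classical ground states. I. Linearly coupled Pauli--Fierz
Hamiltonians}, Doc. Math. \textbf{28} (2023), 1191--1233.

\bibitem{BFP2}
S.~Breteaux, J.~Faupin and J.~Payet,
\emph{Quasi-classical ground states. II. Standard model of non-relativistic QED},
Ann. Inst. Fourier, doi:10.5802/aif.3667; arXiv:2210.03448.

\bibitem{BL}
H.~Brezis and E.~H.~Lieb,
\emph{A relation between pointwise convergence of functions and convergence of
functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

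\bibitem{CFO}
M.~Correggi, M.~Falconi and M.~Olivieri,
\emph{Ground state properties in the quasi-classical regime}, arXiv:2007.09442.

\bibitem{FLL}
J.~Fr\"ohlich, E.~H.~Lieb and M.~Loss,
\emph{Stability of Coulomb systems with magnetic fields. I. The one-electron
atom}, Comm. Math. Phys. \textbf{104} (1986), 251--270.

\bibitem{GL}
D.~Gontier and S.~Lahbabi,
\emph{The reduced Hartree--Fock model with self-generated magnetic fields},
arXiv:1904.09955.

\bibitem{LL}
E.~H.~Lieb and M.~Loss,
\emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc.,
2001.

\bibitem{Lions}
P.-L.~Lions,
\emph{The concentration-compactness principle in the calculus of variations. The
locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{1} (1984), 109--145.

\bibitem{LY}
M.~Loss and H.-T.~Yau,
\emph{Stability of Coulomb systems with magnetic fields. III. Zero energy bound
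states of the Pauli operator}, Comm. Math. Phys. \textbf{104} (1986), 283--290.

\bibitem{Simon}
B.~Simon,
\emph{Trace ideals and their applications}, 2nd ed., Mathematical Surveys and
Monographs 120, Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
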